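\documentclass[11pt, reqno]{amsart}

\usepackage[margin=22mm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\sL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of homogenization with critical jump index]{A short proof of quantitative homogenization for long-range random walks with critical jump index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the random walk on $\Z^d$ with jump rates $w_{x,y}|x-y|^{-d-2}$, where the conductances $w_{x,y}$ are independent, uniformly elliptic and of mean one. Chen, Gu and Wang proved that, for $d>3$, its scaled resolvents converge almost surely to the resolvent of a Brownian motion at the rate $(\log k)^{-\frac12+\frac1{2(d-2)}+\varepsilon}$. We give a short elementary proof of this theorem, with the rate $(\log k)^{-1/2}$ and for all $d\ge2$. The random part of the error is bounded by a quadratic form in the conductances, and only the mean and the variance of this form are needed. A supplementary argument improves the rate to $(\log k)^{-1}$ when $d>3$.

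\medskip

\noindent\textbf{Keywords:} stochastic homogenization; random conductance model; critical jump index; effective resistance

\medskip

\noindent\textbf{MSC 2010:} 60K37; 60J75; 35B27.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{section1}

On large scales, an operator with random coefficients often behaves like a deterministic one. For elliptic operators in divergence form this was shown by Kozlov \cite{Ko} and by Papanicolaou and Varadhan \cite{PV}, and the speed of convergence is now well understood; see \cite{AKM,GO}. For random walks with long-range jumps the limit depends on the tail of the jumping kernel. A kernel of order $|x-y|^{-d-\alpha}$ leads to a Brownian motion when $\alpha>2$, see \cite{BCKW}, and to an $\alpha$-stable process when $\alpha<2$, see \cite{CCKW}. The critical index $\alpha=2$ was treated independently by Chen, Gu and Wang \cite{CGW} and by Bou-Rabee and Dario \cite{BD}. Our purpose is to give a simpler proof of the main theorem of \cite{CGW}.

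Let $E$ be the set of unordered pairs of distinct points of $\Z^d$, which we call edges. The walk jumps from $x$ to $y$ at rate $w_{x,y}(\w)|x-y|^{-d-2}$, and the hypothesis on the conductances is that of \cite{CGW}.

\medskip

\noindent{\bf Assumption (H1)}: {\it The random variables $w_e=w_{x,y}=w_{y,x}$, indexed by $e=\{x,y\}\in E$, are independent. For some constants $0<C_1\le C_2$ and all $e\in E$,
\begin{itemize}
\item[(i)] $\Ee[w_e]=1${\rm;}
\item[(ii)] $C_1\le w_e(\w)\le C_2$ for every $\w\in\Omega$.
\end{itemize}}

\medskip

For an integer $k\ge3$, let $\mu^{(k)}$ give mass $k^{-d}$ to each point of $k^{-1}\Z^d$. After scaling space by $k^{-1}$ and time by $k^2/\log k$, the walk has the generator
\begin{equation}\label{e:operator}
\sL^{(k),\w}g(x):=\frac{k^2}{\log k}\sum_{z\in\Z^d\setminus\{0\}}\big(g(x+z/k)-g(x)\big)\frac{w_{kx,kx+z}(\w)}{|z|^{d+2}},\quad x\in k^{-1}\Z^d.
\end{equation}
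This is a bounded, symmetric and non-positive operator on $L^2(k^{-1}\Z^d;\mu^{(k)})$. The limit operator is
$$
\bar\sL:=a_0\Delta,\qquad a_0:=\lim_{k\to\infty}\frac1{2d\log k}\sum_{z\in\Z^d:\,0<|z|\le k}|z|^{-d}.
$$
For $\lambda>0$, put
$$
R^{(k),\w}_\lambda:=(\lambda-\sL^{(k),\w})^{-1},\qquad \bar R_\lambda:=(\lambda-\bar\sL)^{-1},\qquad \mathscr S_0^\lambda:=\{(\lambda-\bar\sL)g:\ g\in C_c^\infty(\R^d)\}.
$$
A function on $\R^d$ is regarded as a function on $k^{-1}\Z^d$ by restriction. Conversely, $R^{(k),\w}_\lambda f$ is extended to $\R^d$ by giving it, on each cube $x+(0,k^{-1}]^d$ with $x\in k^{-1}\Z^d$, its value at $x$.

\begin{theorem}\label{T:main}
Let $d\ge2$, and suppose that {\bf Assumption (H1)} holds. There is an almost surely finite random variable $k_0(\w)\ge3$ with the following property. For every $\lambda>0$ and $f\in\mathscr S_0^\lambda$ there is a deterministic constant $C_0>0$ such that
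\begin{equation}\label{e:main}
\|R^{(k),\w}_\lambda f-\bar R_\lambda f\|_{L^2(\R^d;dx)}\le C_0(\log k)^{-1/2},\quad k\ge k_0(\w).
\end{equation}
\end{theorem}

Some comments on the statement and on its proof are in order.

\begin{itemize}
\item[(i)] Theorem \ref{T:main} contains \cite[Theorem 1.1]{CGW}. There $d>3$, the rate is $(\log k)^{-\frac12+\frac{1+\gamma}{2(d-2)}}$ for any $\gamma>0$, and $k_0$ may depend on $\gamma$ and $\lambda$ but not on $f$. The proof in \cite{CGW} goes through local and multi-scale Poincar\'e inequalities, local correctors and a two-scale expansion. None of these is used here.

\item[(ii)] The closest earlier argument is in the revised version of \cite{BD}, which treats the heat equation and already avoids correctors. We follow it in inserting the limit solution into the discrete equation, separating a deterministic error from a random one, and concluding by an energy estimate. To bound the random error, \cite{BD} removes the jumps longer than $k$, routes the others along canonical paths, and estimates the resulting vector field by Hoeffding's inequality and Orlicz norms. For each fixed $k$ and $f$, and in every dimension, the error then exceeds $Cr(\log k)^{-1/2}$ with probability at most $2e^{-r^2}$. This does not by itself give the theorem of \cite{CGW}: a union bound over $k$ calls for $r$ of order $(\log k)^{1/2}$, and the exceptional events depend on $f$.

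\item[(iii)] Our simplification concerns the random error. It is only ever tested against gradients, so we may project it orthogonally onto them. Its squared norm is then a quadratic form in independent variables, and both the mean and the variance of this form are controlled by the \emph{diagonal} of the projection. The diagonal is bounded by one application of the Cauchy--Schwarz inequality. Thus no vector field is constructed, the random error is not split according to jump length, and Chebyshev's inequality is the only concentration estimate. The variance is small enough to give the almost sure statement directly.

The projection itself is classical. It is the transfer current matrix of an electrical network, and its diagonal entries are conductances times effective resistances; see \cite{LP}. The idea that edges with small diagonal entries may be perturbed independently at little cost also underlies the sparsification theorem of Spielman and Srivastava \cite{SS}. We use no result from these works.
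\end{itemize}

With one more argument, the same estimates give a better rate in the dimensions considered in \cite{CGW}.

\begin{theorem}\label{T:second}
Let $d>3$, and suppose that {\bf Assumption (H1)} holds. Then \eqref{e:main} holds with $(\log k)^{-1}$ in place of $(\log k)^{-1/2}$, for an almost surely finite $k_0(\w)$ which may depend on $\lambda$ but not on $f$.
\end{theorem}

For the heat equation, Bou-Rabee and Dario \cite{BD} predicted that duality would give this rate, and observed that scaling rules out a faster one. Duality without correctors is also used by Kim, Nowak and Weidner \cite{KNW}, for periodic coefficients and $\alpha<2$.

Section \ref{section2} introduces the projection and contains the two moment estimates. In Section \ref{section3} we compare $\sL^{(k),\w}$ with $\bar\sL$ on smooth functions, and Section \ref{section4} completes the proof of Theorem \ref{T:main}. Theorem \ref{T:second} is proved in Section \ref{section5}, on which nothing else depends.

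\section{Projection onto gradients and moment estimates}\label{section2}

From now on {\bf Assumption (H1)} is in force, $d\ge2$, $k\ge3$, and $\w$ is usually omitted. Constants $c_1,c_2,\dots$ are positive, deterministic and independent of $k$, and their numbering restarts in each proof. We write $\langle\cdot,\cdot\rangle_k$ and $\|\cdot\|_k$ for the inner product and the norm of $L^2(k^{-1}\Z^d;\mu^{(k)})$, and $\langle\cdot,\cdot\rangle_E$ and $\|\cdot\|_E$ for those of $\ell^2(E)$. Set $\xi_e:=w_e-1$, so that $\Ee[\xi_e]=0$ and $|\xi_e|\le C_2$. Let $\bar\sL^{(k)}$ be the operator \eqref{e:operator} with all conductances equal to $1$.

Fix an orientation $(x,y)$ of each edge $e$, put $|e|:=|x-y|$, and define the weighted gradient
$$
D_kg(e):=\bigg(\frac{k^{2-d}}{|e|^{d+2}\log k}\bigg)^{1/2}\big(g(y/k)-g(x/k)\big).
$$
The operator $D_k$ is bounded from $L^2(k^{-1}\Z^d;\mu^{(k)})$ to $\ell^2(E)$, and summation by parts gives
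\begin{equation}\label{e:parts}
-\langle\sL^{(k)}g,h\rangle_k=\langle wD_kg,D_kh\rangle_E,\qquad -\langle\bar\sL^{(k)}g,h\rangle_k=\langle D_kg,D_kh\rangle_E.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\ell^2(E)$ onto the closure of the range of $D_k$, and let $\Pi(e,e')$ be its matrix.

\begin{proposition}\label{p:diag}{\bf(Diagonal of the projection)} For every $e\in E$,
\begin{equation}\label{e:diag}
\sum_{e'\in E}\Pi(e,e')^2=\Pi(e,e)\le\sqrt d\,|e|^{-d-1}.
\end{equation}
\end{proposition}

\begin{proof}
The equality holds because $\Pi=\Pi^*=\Pi^2$. The endpoints of $e$ are joined by a path of $n\le\sqrt d\,|e|$ distinct edges $b_1,\dots,b_n$ of length one. Hence every $F=D_kg$ satisfies
$$
|e|^{d+2}F(e)^2\le\big(|F(b_1)|+\dots+|F(b_n)|\big)^2\le\sqrt d\,|e|\,\|F\|_E^2.
$$
By continuity this holds for all $F$ in the range of $\Pi$. Take $F=\Pi(e,\cdot)$, for which $F(e)=\|F\|_E^2=\Pi(e,e)$.
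\end{proof}

For $g\in L^2(k^{-1}\Z^d;\mu^{(k)})$, define
$$
Q_k(g):=\|\Pi(\xi D_kg)\|_E^2,\qquad [g]_k:=k\max_{z\in\Z^d:\,|z|=1}\|g(\cdot+z/k)-g\|_k.
$$
For smooth $g$, the squared norm $\|\xi D_kg\|_E^2$ is in general of order $(\log k)^{-1}\sum_{0<|z|\le k}|z|^{-d}$, that is, of order one. The projection makes this series converge, and so gains a factor $\log k$.

\begin{proposition}\label{p:moments}{\bf(Mean and variance)} There is a constant $C_3$, depending only on $d$ and $C_2$, such that for every deterministic $g\in L^2(k^{-1}\Z^d;\mu^{(k)})$,
\begin{equation}\label{e:moments}
\Ee[Q_k(g)]\le\frac{C_3[g]_k^2}{\log k},\qquad \Var Q_k(g)\le\frac{C_3[g]_k^2}{\log k}\,\|D_kg\|_\infty^2.
\end{equation}
\end{proposition}

\begin{proof}
For $F\in\ell^2(E)$ put $M(F):=\sum_e\Pi(e,e)F(e)^2$. If $F$ has finite support, then
$$
\|\Pi(\xi F)\|_E^2=\sum_{e,e'\in E}\xi_e\xi_{e'}F(e)F(e')\Pi(e,e').
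$$
The $\xi_e$ are independent and centered. So only the terms with $e=e'$ contribute to the mean, and $\xi_e\xi_{e'}$ and $\xi_b\xi_{b'}$ are uncorrelated unless $\{e,e'\}=\{b,b'\}$. With the equality in \eqref{e:diag}, this gives
\begin{align*}
\Ee\|\Pi(\xi F)\|_E^2&\le C_2^2M(F),\\
\Var\|\Pi(\xi F)\|_E^2&\le2C_2^4\sum_{e,e'\in E}F(e)^2F(e')^2\Pi(e,e')^2\le2C_2^4\|F\|_\infty^2M(F).
\end{align*}
Both bounds extend to all $F\in\ell^2(E)$ by truncation and bounded convergence. Finally, the triangle inequality gives $k\|g(\cdot+z/k)-g\|_k\le\sqrt d\,|z|\,[g]_k$ for $z\in\Z^d$. Thus, by the inequality in \eqref{e:diag},
$$
M(D_kg)\le\frac{\sqrt d\,k^2}{2\log k}\sum_{z\in\Z^d\setminus\{0\}}\frac{\|g(\cdot+z/k)-g\|_k^2}{|z|^{2d+3}}\le\frac{d^{3/2}[g]_k^2}{2\log k}\sum_{z\in\Z^d\setminus\{0\}}\frac1{|z|^{2d+1}},
$$
and the last series converges.
\end{proof}

\section{Convergence rates of the scaled operators}\label{section3}

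We compare $\bar\sL^{(k)}$ first with $\bar\sL$ and then with $\sL^{(k)}$. The first comparison is the Taylor expansion of \cite[Proposition 4.1]{CGW} and \cite[Lemma 3.1]{BD}, and we include its proof.

\begin{proposition}\label{p:det}
For every $g\in C_c^\infty(\R^d)$ there is a constant $C_4>0$ such that
$$
\|\bar\sL^{(k)}g-\bar\sL g\|_k\le\frac{C_4}{\log k},\quad k\ge3.
$$
\end{proposition}

\begin{proof}
For $|z|\le k$, the function $g(\cdot+z/k)-g$ differs from $k^{-1}z\cdot\nabla g+\frac12k^{-2}z\cdot(\nabla^2g)z$ by at most $c_1|z/k|^3$ in the norm $\|\cdot\|_k$, because the remainder vanishes outside a fixed ball. For $|z|>k$, its norm is at most $2\|g\|_k\le c_1$. The linear terms cancel in the sum over $|z|\le k$. For the quadratic terms, the symmetries of $\Z^d$ and comparison with an integral give
$$
\frac12\sum_{0<|z|\le k}\frac{z_iz_j}{|z|^{d+2}}=\frac{\delta_{ij}}{2d}\sum_{0<|z|\le k}|z|^{-d}=\delta_{ij}\big(a_0\log k+O(1)\big).
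$$
Therefore
\[
\|\bar\sL^{(k)}g-a_0\Delta g\|_k\le\frac{c_2}{\log k}\bigg(1+\frac1k\sum_{0<|z|\le k}|z|^{1-d}+k^2\sum_{|z|>k}|z|^{-d-2}\bigg)\le\frac{c_3}{\log k}.\qedhere
\]
\end{proof}

For a single $g$, the next bound follows at once from \eqref{e:moments} and Chebyshev's inequality. To make $k_0$ independent of $g$, we average over one fixed family of test functions.

\begin{proposition}\label{p:random}
There is an almost surely finite random variable $k_0(\w)\ge3$ such that, for every $g\in C_c^\infty(\R^d)$ and some deterministic constant $C_5=C_5(g)$,
$$
Q_k(g)\le\frac{C_5}{\log k},\quad k\ge k_0(\w).
$$
\end{proposition}

\begin{proof}
Let $\nu$ be the probability measure on $\R^d$ with density proportional to $(1+|p|)^{-d-5}$, and set
$$
\varphi_p(x):=e^{-|x|^2}\big(\cos(p\cdot x)+\sin(p\cdot x)\big),\qquad Z_k:=\int_{\R^d}Q_k(\varphi_p)\,\nu(dp).
$$
Since $|\nabla\varphi_p(x)|\le c_1(1+|p|)e^{-|x|}$, we have $[\varphi_p]_k\le c_2(1+|p|)$ and $\|D_k\varphi_p\|_\infty^2\le c_2(1+|p|)^2k^{-d}/\log k$. The measure $\nu$ has a finite fourth moment, so \eqref{e:moments} and Jensen's inequality yield
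$$
\Ee[Z_k]\le\frac{c_3}{\log k},\qquad \Var Z_k\le\int_{\R^d}\Var Q_k(\varphi_p)\,\nu(dp)\le\frac{c_3k^{-d}}{(\log k)^2}.
$$
By Chebyshev's inequality, $\Pp\big(Z_k>(c_3+1)/\log k\big)\le c_3k^{-d}$. As $d\ge2$, the Borel--Cantelli lemma provides $k_0(\w)$ such that $Z_k\le(c_3+1)/\log k$ for all $k\ge k_0(\w)$.

Now let $g\in C_c^\infty(\R^d)$. By Fourier inversion, $e^{|x|^2}g(x)=\int\big(a(p)\cos(p\cdot x)+b(p)\sin(p\cdot x)\big)\,dp$ for real Schwartz functions $a$ and $b$, with $a$ even and $b$ odd. Thus $g=\int(a+b)(p)\varphi_p\,dp=\int\beta_g(p)\varphi_p\,\nu(dp)$ for a bounded function $\beta_g$. The integral converges in $L^2(k^{-1}\Z^d;\mu^{(k)})$. Hence, for every bounded linear map $T$ from this space to a Hilbert space, Jensen's inequality gives
\begin{equation}\label{e:average}
\|Tg\|^2\le\|\beta_g\|_\infty^2\int_{\R^d}\|T\varphi_p\|^2\,\nu(dp).
\end{equation}
In particular, $Q_k(g)\le\|\beta_g\|_\infty^2Z_k$ for all $k$ and $\w$.
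\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{section4}

\begin{proof}[Proof of Theorem $\ref{T:main}$]
Write $\bar u:=\bar R_\lambda f\in C_c^\infty(\R^d)$ and $u_k:=R_\lambda^{(k),\w}f$. On $k^{-1}\Z^d$, set $v_k:=u_k-\bar u$ and $r_k:=\bar\sL^{(k)}\bar u-\bar\sL\bar u$. Subtracting the two resolvent equations, we get
\begin{equation}\label{e:difference}
(\lambda-\sL^{(k)})v_k=r_k+(\sL^{(k)}-\bar\sL^{(k)})\bar u.
\end{equation}
We test this against $v_k$. By \eqref{e:parts}, and because $D_kv_k$ lies in the range of $\Pi$,
$$
\lambda\|v_k\|_k^2+C_1\|D_kv_k\|_E^2\le\langle r_k,v_k\rangle_k-\langle\xi D_k\bar u,D_kv_k\rangle_E=\langle r_k,v_k\rangle_k-\langle\Pi(\xi D_k\bar u),D_kv_k\rangle_E.
$$
Young's inequality then gives
\begin{equation}\label{e:energy}
\lambda\|v_k\|_k^2+C_1\|D_kv_k\|_E^2\le\lambda^{-1}\|r_k\|_k^2+C_1^{-1}Q_k(\bar u).
\end{equation}
By Propositions \ref{p:det} and \ref{p:random}, the right hand side is at most $c_1/\log k$ for $k\ge k_0(\w)$. Since $\bar u$ is Lipschitz with compact support,
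\begin{equation}\label{e:extension}
\|u_k-\bar u\|_{L^2(\R^d;dx)}\le\|v_k\|_k+c_2k^{-1},
\end{equation}
and \eqref{e:main} follows.
\end{proof}

\section{Proof of Theorem \ref{T:second}}\label{section5}

We keep the notation of Section \ref{section4}. The mean of $v_k$ is estimated by an Aubin--Nitsche duality argument. Its fluctuation is estimated, in the spirit of \cite{GO}, by the Efron--Stein inequality: if $X$ is a square integrable function of $\{w_e\}_{e\in E}$, and $X^e$ is its value when $w_e$ is replaced by an independent copy $w_e'$, then
\begin{equation}\label{e:ES}
\Var X\le\frac12\sum_{e\in E}\Ee\big[(X-X^e)^2\big].
\end{equation}
See \cite[Theorem 3.1]{BLM} for finite families; the countable case follows by martingale convergence.

\begin{proof}[Proof of Theorem $\ref{T:second}$]
There are three steps.

\smallskip

{\bf Step 1:} For $q\in\T_k:=(-\pi k,\pi k]^d$, let $\widehat g(q):=\int g(x)e^{-iq\cdot x}\,\mu^{(k)}(dx)$, so that $\|g\|_k^2=(2\pi)^{-d}\int_{\T_k}|\widehat g|^2\,dq$. The operator $-\bar\sL^{(k)}$ has the symbol
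$$
\psi_k(q):=\frac{k^2}{\log k}\sum_{z\in\Z^d\setminus\{0\}}\frac{1-\cos(q\cdot z/k)}{|z|^{d+2}}.
$$
Recall that $1-\cos t\ge2t^2/\pi^2$ for $|t|\le\pi$. If $|q|\le\sqrt k$, the terms with $|z|\le\sqrt k$ give $\psi_k(q)\ge c_1|q|^2$. If $|q|>\sqrt k$, the terms with $|z|=1$ give $\psi_k(q)\ge c_1|q|^2/\log k\ge c_1|q|$. Hence
\begin{equation}\label{e:symbol}
|q|\le c_2\big(\lambda+\psi_k(q)\big),\quad q\in\T_k.
\end{equation}

\smallskip

{\bf Step 2:} The function $g_k:=(\lambda-\bar\sL^{(k)})^{-1}\Ee v_k$ is deterministic, and $\|g_k\|_k+[g_k]_k\le c_3\|\Ee v_k\|_k$ by \eqref{e:symbol} and Plancherel's identity. Rewrite \eqref{e:difference} as
$$
(\lambda-\bar\sL^{(k)})v_k=r_k+(\sL^{(k)}-\bar\sL^{(k)})(\bar u+v_k),
$$
test against $g_k$, and take expectations. Since $(\sL^{(k)}-\bar\sL^{(k)})\bar u$ has mean zero,
\begin{align*}
\|\Ee v_k\|_k^2&=\langle r_k,g_k\rangle_k-\Ee\langle\Pi(\xi D_kg_k),D_kv_k\rangle_E\\
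&\le\|r_k\|_k\|g_k\|_k+\big(\Ee[Q_k(g_k)]\big)^{1/2}\big(\Ee\|D_kv_k\|_E^2\big)^{1/2}.
\end{align*}
We have $\|r_k\|_k\le C_4/\log k$ by Proposition \ref{p:det}, and $\Ee[Q_k(g_k)]\le C_3[g_k]_k^2/\log k$ by \eqref{e:moments}. The same two estimates, applied in \eqref{e:energy}, give $\Ee\|D_kv_k\|_E^2\le c_4/\log k$. Therefore
\begin{equation}\label{e:mean}
\|\Ee v_k\|_k\le c_5/\log k.
\end{equation}

\smallskip

{\bf Step 3:} It remains to bound $v_k-\Ee v_k=u_k-\Ee u_k$. Write $R:=R_\lambda^{(k),\w}$. By \eqref{e:parts}, for every $\w$ and $g$,
\begin{equation}\label{e:apriori}
\lambda\|Rg\|_k^2+C_1\|D_kRg\|_E^2\le\langle g,Rg\rangle_k\le\lambda^{-1}\|g\|_k^2.
\end{equation}
With \eqref{e:symbol}, this shows that $\int_{\T_k}|q|\,|\widehat{u_k}|^2\,dq\le c_6$ for every $\w$. By Jensen's inequality the same bound holds for $\Ee u_k$. So, with $U_k:=\{q\in\T_k:|q|\le(\log k)^2\}$,
\begin{equation}\label{e:high}
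\int_{\T_k\setminus U_k}|\widehat{u_k}-\Ee\widehat{u_k}|^2\,dq\le4c_6(\log k)^{-2}.
\end{equation}

For the frequencies in $U_k$ we use that $\lambda R$ is a symmetric Markov operator, and hence a contraction on $L^\infty$ and on $L^1$. Let $R^e$ be the resolvent with $w_e$ replaced by $w_e'$, and let $h$ be finitely supported with $|h|\le1$. The resolvent identity and \eqref{e:parts} give
$$
\langle h,(R-R^e)\varphi_p\rangle_k=(w_e'-w_e)\,(D_kR^eh)(e)\,(D_kR\varphi_p)(e).
$$
Since $|R^eh|\le\lambda^{-1}$, we have $(D_kR^eh)(e)^2\le4\lambda^{-2}k^{2-d}$. Thus, by \eqref{e:ES} and \eqref{e:apriori},
$$
\Var\langle h,R\varphi_p\rangle_k\le c_7k^{2-d}\,\Ee\|D_kR\varphi_p\|_E^2\le c_8k^{2-d},
$$
uniformly in $h$ and $p$. The $L^1$-norm of $R\varphi_p$ is bounded uniformly in $\w$, so dominated convergence extends this bound to $h(x)=\cos(q\cdot x)$ and $h(x)=\sin(q\cdot x)$. Consequently, the random variable
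$$
Y_k:=\int_{\R^d}\int_{U_k}\big|\widehat{R\varphi_p}(q)-\Ee\widehat{R\varphi_p}(q)\big|^2\,dq\,\nu(dp)
$$
satisfies $\Ee[Y_k]\le c_9k^{2-d}(\log k)^{2d}$. As $d>3$, the series $\sum_k(\log k)^2Y_k$ has finite mean. Hence $Y_k\le(\log k)^{-2}$ for all $k\ge k_0(\w)$, where $k_0$ is almost surely finite and does not depend on $f$. Since $f\in C_c^\infty(\R^d)$, \eqref{e:average} gives
\begin{equation}\label{e:low}
\int_{U_k}|\widehat{u_k}-\Ee\widehat{u_k}|^2\,dq\le\|\beta_f\|_\infty^2Y_k\le\|\beta_f\|_\infty^2(\log k)^{-2},\quad k\ge k_0(\w).
\end{equation}
By \eqref{e:mean}, \eqref{e:high} and \eqref{e:low}, we have $\|v_k\|_k\le c_{10}/\log k$ for $k\ge k_0(\w)$, and \eqref{e:extension} completes the proof.
\end{proof}

\end{document}
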